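# Random Bond Ising Systems on a Planar Hierarchical Lattice – Irrelevance of Disorder of Any Strength

Claude

*Autonomous unpublished manuscript*

Ising ferromagnets with independent random bonds are studied on hierarchical lattices with an arbitrary planar cell. An exact sum rule shows that all crossover exponents are negative. The result extends beyond linear order: unless the couplings take only the values $0$ and $\infty$, their distribution flows to a pure fixed point, and the finite-size correlation length exponent is the pure one. The bound on the crossover exponents is optimal, and planarity cannot be dropped.

The effect of quenched disorder on a critical point is usually judged by the Harris criterion [1]. On hierarchical lattices the renormalization group (RG) is exact [2], so the question can be treated rigorously. Efrat and Schwartz [3] linearized the Ising RG on a general hierarchical lattice and proved that the crossover exponents satisfy $\phi_i<1$. Efrat [4] showed that $\phi_2$ is at least the pure specific heat exponent $\alpha$, and reported planar lattices with $\phi_2>0$. Random fixed points and violations of the Harris criterion are known for Potts models with many states [5,6]. Finite Ising disorder on more complicated cells has been studied numerically [7]. In this letter we replace $\phi_i<1$ by $\phi_i<0$ on every planar hierarchical lattice and determine the RG flow for disorder of any strength. We also locate an error in the planar examples of [4] and construct nonplanar examples in their place.

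Consider a cell $G$, a finite graph with $N>1$ bonds and two terminals, 1 and 2. Parallel bonds are allowed. The lattice $G_n$ is obtained from a single bond by replacing every bond with a copy of $G$, $n$ times. No bond is strengthened or left uniterated. We assume that every bond lies on a self-avoiding path from 1 to 2, since other bonds do not affect the RG. We also assume that no single bond joins the terminals or separates them, since otherwise there is no pure critical point. The cell is *planar* if it can be drawn without crossings with both terminals on its outer boundary. This includes all Migdal-Kadanoff, series-parallel and Wheatstone bridge cells, whatever their fractal dimension.

Bond $e$ carries a coupling $J_e\in[0,\infty]$, and $t_e=\tanh J_e$. The renormalized coupling $\widetilde J$ is given by

$$T=\tanh\widetilde J=\langle\sigma_1\sigma_2\rangle=F\{t_e\}.\tag{1}$$

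The $t_e$ are independent with a common distribution $P$ on $[0,1]$. We write $T_n=F_n\{t_e\}$ for the correlation of the terminals of $G_n$, $P_n$ for its distribution, and $\mathbb E$ for the disorder average.

As shown below, the pure map has one fixed point $t^*=\tanh J^*$ in $(0,1)$. Let $w_e$ be the value there of $\partial\widetilde J/\partial J_e$, which equals that of $\partial_eF=\partial F/\partial t_e$. The eigenvalues and exponents are [3,4]

$$\lambda_i=\sum_e w_e^i,\qquad \phi_i=\frac{\ln\lambda_i}{\ln\lambda_1},\qquad \alpha=2-\frac{\ln N}{\ln\lambda_1}.\tag{2}$$

Let $r_c$ be the bond percolation threshold of the lattice. The sign $\asymp$ means that the ratio of the two sides lies between positive constants independent of $n$ and $\beta$.

We prove the following properties. In (a)–(c) the cell is planar.

**(a)** For all positive finite couplings,

$$\sum_e\sinh(2J_e)\left(\frac{\partial\widetilde J}{\partial J_e}\right)^2<\sinh(2\widetilde J).\tag{3}$$

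Consequently $\lambda_2<1$, and

$$\alpha\le\phi_2<0,\qquad \phi_i\le\tfrac i2\,\phi_2\quad(i\ge2).\tag{4}$$

**(b)** If $P$ is not concentrated on $\{0,1\}$, then $P_n$ converges weakly to one of the point masses $\delta_0$, $\delta_{t^*}$, $\delta_1$. In particular, the only random fixed point is that of percolation.

**(c)** If $P_n\to\delta_{t^*}$ and $P\neq\delta_{t^*}$, then

$$\operatorname{Var}T_n\asymp\lambda_2^n.\tag{5}$$

Let $J_e=\beta\xi_e$, where the $\xi_e\in[0,\infty)$ are independent, identically distributed, and positive with probability greater than $r_c$. Then there is a $\beta_c\in(0,\infty)$ such that the limit in (b) is $\delta_0$, $\delta_{t^*}$, $\delta_1$ for $\beta<\beta_c$, $\beta=\beta_c$, $\beta>\beta_c$, respectively. For some $a>0$,

$$\mathbb ET_n(\beta)-\mathbb ET_n(\beta_c)\asymp(\beta-\beta_c)\lambda_1^n\qquad\text{for }0<|\beta-\beta_c|\le a\lambda_1^{-n}.\tag{6}$$

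**(d)** Over planar cells, $\sup\lambda_2=1$ and $\sup\phi_2=0$. There are nonplanar cells with $\alpha<0$ and arbitrarily large $\lambda_2$. On any cell with $\lambda_2>1$, no distribution other than $\delta_{t^*}$ flows to $\delta_{t^*}$.

**Proof:** We first collect three facts that hold for any cell. By the high temperature expansion, $F$ is a ratio of polynomials with denominator at least 1, so it is smooth on $[0,1]^N$. Isolating a bond $e=xy$ gives

$$F=\frac{c_0+c_1t_e}{1+c_2t_e},$$

where $c_0,c_1,c_2$ are $\langle\sigma_1\sigma_2\rangle$, $\langle\sigma_1\sigma_2\sigma_x\sigma_y\rangle$, $\langle\sigma_x\sigma_y\rangle$ with $e$ removed. The GKS inequalities [8] give $0\le c_2\le1$ and $D_e\equiv c_1-c_0c_2\ge0$. Hence $F$ is increasing and concave in $t_e$, and

$$D_e/4\le\partial_eF\le D_e,\tag{7}$$

where $D_e$ does not depend on $t_e$. The same holds for $F_n$.

Moreover, $D_e>0$ when the other couplings are positive and finite. Indeed, Ginibre's duplication [8] writes $D_e$ as a positive combination, over sign configurations $\tau$, of the nonnegative terms $(1-\tau_1\tau_2)(1-\tau_x\tau_y)\langle\sigma_1\sigma_2\sigma_x\sigma_y\rangle$, evaluated with couplings $J_{uv}(1+\tau_u\tau_v)$. Take a self-avoiding path from 1 to 2 through $e$, with $\tau=1$ before $e$ and $\tau=-1$ after it. The corresponding term is positive.

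The second fact is a comparison with percolation. Let $R(r)$ be the probability that the terminals of $G$ are connected when bonds are open with probability $r$. The function $R$ is strictly increasing and has one fixed point $r_c$ in $(0,1)$, with $R(r)<r$ below it and $R(r)>r$ above it [9].

In the Fortuin-Kasteleyn (FK) representation, $T$ is the probability of the event $\mathcal A$ that 1 and 2 are connected. The FK measure lies stochastically between the independent percolation measures with parameters $t_e$ and $2t_e/(1+t_e)$ [10]. Therefore $F>0$ exactly when the bonds with $t_e>0$ connect the terminals, and $F=1$ exactly when the bonds with $t_e=1$ do. Averaging over the disorder gives

$$R^{\circ n}(\mathbb Et)\le\mathbb ET_n\le R^{\circ n}\!\left(\mathbb E\frac{2t}{1+t}\right),\tag{8}$$

where $R^{\circ n}$ is the $n$th iterate.

The third fact concerns $v_e=e^{2J_e}-1$ and $V=e^{2\widetilde J}-1$. Since $V$ is twice the FK odds of $\mathcal A$, the sum $\sum_e\partial\ln V/\partial\ln v_e$ is the mean number of open bonds given $\mathcal A$, minus the same mean given $\mathcal A^c$. By the FKG inequality, the two conditional measures can be coupled so that the first configuration contains the second. The containment is always strict. The difference is at least two bonds when the second configuration is empty. Thus

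$$\sum_e\frac{\partial\ln V}{\partial\ln v_e}>1.\tag{9}$$

In the pure system, $V/v$ is therefore strictly increasing. By Eq. (8), $F=O(t^2)$ near $t=0$ and $1-F=O((1-t)^2)$ near $t=1$. So $t^*$ exists and is unique, $\lambda_1>1$, and every other pure coupling flows to 0 or 1.

*Property (a)* follows from an identity. We use the order-disorder correlators of Kadanoff and Ceva [11] and the map $S$ that Chelkak builds from them, the s-embedding [12]. The identity expresses the additivity of area under $S$, as in the squared rectangles of electrical network theory [13]. We derive it directly.

Join 1 to 2 by an auxiliary bond $e_0$, which carries no coupling, and draw the resulting graph on the sphere. Every bond lies on a cycle through $e_0$, so every face is bounded by a cycle. Call an incident site and face, $(v,f)$, a corner. Let $u$ be a function of corners. For a bond $e$ directed from $x$ to $y$, with the face $f$ on its left and $f'$ on its right, put

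$$[u]_e=u(x,f)-u(y,f)-u(x,f')+u(y,f').$$

This does not depend on the direction of $e$. The sum over all bonds, including $e_0$, vanishes because it telescopes around each face. Let $f_0$ lie to the right and $f_0'$ to the left of $e_0$, directed from 1 to 2. Then

$$\sum_{e\in G}[u]_e=u(1,f_0)-u(2,f_0)-u(1,f_0')+u(2,f_0').\tag{10}$$

Let $Z_\pm$ be the partition functions with $\sigma_1=1$ and $\sigma_2=\pm1$, so that $Z_+/Z_-=e^{2\widetilde J}$. Given a face $f$, walk from $f_0$ to $f$ through adjacent faces without crossing $e_0$. Let $\gamma$ be the set of bonds crossed an odd number of times, and let $H_\gamma$ be the Hamiltonian with the couplings in $\gamma$ reversed in sign. Define

$$X_\pm(v,f)=(Z_+Z_-)^{-1/2}\sum_{\sigma:\ \sigma_1=1,\ \sigma_2=\pm1}\sigma_v\,e^{-H_\gamma},\qquad X=X_++iX_-.\tag{11}$$

Two choices of $\gamma$ differ by the bonds leaving a set of sites that contains neither terminal. Flipping the spins in that set shows that $X$ is well defined up to an overall sign, which does not depend on the couplings.

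Crossing $e$ adds it to $\gamma$ or removes it. Direct $e$ so that its left face $f$ has a set $\gamma$ not containing $e$. Let $p$ and $m$ be the contributions to $X(x,f)$ from $\sigma_x=\sigma_y$ and from $\sigma_x\ne\sigma_y$. Then

$$X(x,f)=p+m,\quad X(y,f)=p-m,\quad X(x,f')=p'+m',\quad X(y,f')=p'-m',\tag{12}$$

with $p'=e^{-2J_e}p$ and $m'=e^{2J_e}m$.

Equation (12) also describes the four corners on the right-hand side of Eq. (10), with $J_e$ replaced by $\widetilde J$ and

$$p=e^{\widetilde J},\qquad m=ie^{-\widetilde J}.$$

To see this, take $\gamma$ empty for $f_0$. For $f_0'$, take $\gamma$ to consist of the bonds at site 2, which exchanges $Z_+$ and $Z_-$.

Write $z\times z'=\operatorname{Im}(\bar zz')$, and let a dot denote the derivative with respect to one chosen coupling. For $u=X\times\dot X$, Eq. (12) gives $[u]_e=-8\dot J_e\,(p_e\times m_e)$. For the outer corners, $p\times m=1$. Hence Eq. (10) yields

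$$p_e\times m_e=\frac{\partial\widetilde J}{\partial J_e}\quad\text{for every bond }e.\tag{13}$$

Next, $[X^2]_e=4pm-4p'm'=0$ for every bond, including $e_0$. The quadrilaterals $(x,f,y,f')$ tile the sphere, so there is a function $S$ on sites and faces with $S(v)-S(f)=X(v,f)^2$. By Eq. (12),

$$S(x)-S(y)=4pm,\qquad S(f)-S(f')=2\sinh(2J_e)\,(e^{2J_e}m^2-e^{-2J_e}p^2).$$

For $u=S(v)\times S(f)$, the quantity $[u]_e$ is the cross product of these two numbers. Use $pm\times m^2=|m|^2\,(p\times m)$ and $pm\times p^2=-|p|^2\,(p\times m)$. Equations (10) and (13) then give the sum rule

$$\sum_e\sinh(2J_e)\,\frac{\partial\widetilde J}{\partial J_e}\;\frac{e^{-2J_e}|p_e|^2+e^{2J_e}|m_e|^2}{2}=\sinh(2\widetilde J).\tag{14}$$

The last factor in each term is at least $|p_e||m_e|\ge p_e\times m_e=\partial\widetilde J/\partial J_e>0$. This proves Eq. (3) with $\le$.

For strictness, take the bond of $G$ that borders $f_0$ at site 1. Its set $\gamma$ is empty and its other end is not site 2. The real and imaginary parts of its $p$ and $m$ are then all positive, so $|p||m|>p\times m$.

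At the fixed point, Eq. (3) reads $\lambda_2<1$. Equation (4) follows from $\lambda_1^2\le N\lambda_2$ and $\lambda_i\le\lambda_2^{i/2}$.

*Property (b)* is proven by first confining the flow and then showing that it contracts. With $g(t)=t(1-t^2)$, Eq. (3) becomes

$$\sum_eg(t_e)(\partial_eF)^2\le g(F).\tag{15}$$

This holds on all of $[0,1]^N$ by continuity, and is strict in the interior. Put $Q_n=\sum_{e\in G_n}g(t_e)(\partial_eF_n)^2$. The chain rule gives $Q_n\le g(T_n)$.

From now on $D_e$ refers to $F_n$. For any cell,

$$\frac{\operatorname{Var}t}{16}\sum_{e\in G_n}(\mathbb ED_e)^2\le\operatorname{Var}T_n\le\operatorname{Var}t\sum_{e\in G_n}\mathbb ED_e^2.\tag{16}$$

Both bounds use Eq. (7). The upper one is the Efron-Stein inequality [14], $\operatorname{Var}T_n\le\frac12\sum_e\mathbb E(T_n-T_n^{(e)})^2$, where $T_n^{(e)}$ has $t_e$ resampled. The lower one follows from $\operatorname{Var}T_n\ge\sum_e\operatorname{Var}\mathbb E(T_n|t_e)$.

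Since $D_e$ is independent of $t_e$, we have $\mathbb EQ_n\ge\frac1{16}\mathbb Eg(t)\sum_e\mathbb ED_e^2$. Therefore

$$\operatorname{Var}T_n\le C_P\,\mathbb EQ_n\le C_P\,\mathbb Eg(T_n),\qquad C_P=\frac{16\operatorname{Var}t}{\mathbb Eg(t)}<\infty.\tag{17}$$

Suppose that $P_n$ tends to neither $\delta_0$ nor $\delta_1$, and let $\Omega$ be its compact set of weak limit points. The RG is weakly continuous, so it maps $\Omega$ onto itself. Every $\mu\in\Omega$ satisfies

$$\int t\,d\mu\le r_c\le\int\frac{2t}{1+t}\,d\mu.\tag{18}$$

Otherwise some $P_n$ would violate Eq. (18), and Eq. (8) would send the flow to $\delta_0$ or $\delta_1$.

We claim that no $\mu\in\Omega$ has an atom at 0 or 1. If $\mu$ has an atom at 0, then $r=\mu((0,1])$ lies in $(0,1)$ by Eq. (18). This quantity evolves by $r\mapsto R(r)$, so it tends to $r_c$ along a backward orbit in $\Omega$. A limit point $\mu'\in\Omega$ of that orbit has $\mu'((0,1])\le r_c$. Equation (18) then forces

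$$\mu'=(1-r_c)\delta_0+r_c\delta_1.$$

An atom at 1 leads in the same way to $\mu'(\{1\})\ge r_c$, and hence to the same $\mu'$. But $\mu'$ has positive variance and $\int g\,d\mu'=0$, which contradicts the limit of Eq. (17). This proves the claim.

By compactness, there is an $\epsilon>0$ such that, for all large $n$, $P_n$ gives mass at most $N^{-1}(4N)^{-4}$ to the complement of $[\epsilon,1-\epsilon]$. Restarting the flow at a later step, we may assume this for all $n$.

The computation of $T_n$ takes place on an $N$-ary tree, whose nodes at level $j$ carry values distributed as $T_j$. Each bond of $G_n$ defines a ray $u_0,\dots,u_n$ from a leaf to the root. The *siblings at level $j$* are the $N-1$ children of $u_{j+1}$ other than $u_j$. All the siblings of a ray have disjoint subtrees, so their values are independent.

Call level $j$ of a ray bad if one of its siblings lies outside $[\epsilon,1-\epsilon]$. The probability that some ray has at least $n/4$ bad levels is at most

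$$N^n\,2^n\,\big[(4N)^{-4}\big]^{n/4}=2^{-n}.$$

No single bond joins or separates the terminals. Hence there is an $\epsilon'\in(0,\epsilon]$ such that $F\in[\epsilon',1-\epsilon']$ whenever all but one of its arguments lie in $[\epsilon,1-\epsilon]$. If levels $j-1$ and $j$ are both good, all the children of $u_{j+1}$ therefore lie in $[\epsilon',1-\epsilon']$. On that compact set, Eq. (15) holds with an extra factor $\kappa<1$ on the right.

By induction on $n$, it follows that $Q_n\le g(T_n)\kappa^M$. Here $M$ is the minimum, over rays, of the number of consecutive pairs of good levels. Outside the exceptional event, $M\ge n/2-1$. Equation (17) now gives

$$\operatorname{Var}T_n\le C_P\,(\kappa^{n/2-1}+2^{-n}).\tag{19}$$

So $\Omega$ consists of point masses. Its invariance and Eq. (18) leave only $\delta_{t^*}$, which proves (b).

*Property (c)* rests on an estimate along rays that holds for any cell. Put

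$$\Delta_j=\mathbb E|T_j-t^*|,\qquad \Sigma_n=\sum_{j<n}\Delta_j.$$

For a bond $e$ of $G_n$, let $e_j$ be the bond of the cell occupied by $u_j$, and let $W_e=\prod_{j<n}w_{e_j}$. Then $\sum_eW_e^i=\lambda_i^n$. We claim that

$$\mathbb ED_e^i\le CW_e^i\,e^{C\Sigma_n}\quad(i=1,2),\qquad \mathbb ED_e\ge C_\eta^{-1}W_e\,e^{-C_\eta\Sigma_n}.\tag{20}$$

The first bound always holds, with $C$ depending only on the cell. The second holds if $P_j([\eta,1-\eta])\ge\eta$ for all $j<n$, where $0<\eta\le\frac12\min(t^*,1-t^*)$.

Set the leaf value to 0. Then $D_e=\prod_{j<n}\partial_{e_j}F$, where the $j$th factor is evaluated at the children of $u_{j+1}$. Let $d_j$ be the distance of the value at $u_j$ from $t^*$, and let $s_j$ be the sum of these distances over the siblings at level $j$.

With its other arguments equal to $t^*$, $F$ is an increasing concave function of one variable that fixes $t^*$ and is positive at 0. Its chords through $t^*$ therefore have slope at most some $\theta<1$. Hence $d_{j+1}\le\theta d_j+Cs_j$, and

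$$\sum_{j<n}d_j\le C\Big(1+\sum_{j<n}s_j\Big).$$

By smoothness, $\partial_{e_j}F\le w_{e_j}e^{C(d_j+s_j)}$. The siblings are independent, and $\mathbb Ee^{C|T_j-t^*|}\le1+e^C\Delta_j$. This gives the first bound.

For the second bound, restrict to the event that all siblings lie in $[\eta,1-\eta]$. There $\partial_{e_j}F$ is positive and its logarithm is Lipschitz, so $\partial_{e_j}F\ge w_{e_j}e^{-C(d_j+s_j)}$, with constants now depending on $\eta$. Each sibling at level $j$ contributes a factor

$$\mathbb E\big[e^{-C|T_j-t^*|};\ \eta\le T_j\le1-\eta\big]\ge\max(1-C'\Delta_j,\ \eta e^{-C})\ge e^{-C''\Delta_j}.$$

This proves Eq. (20).

Now let $P_n\to\delta_{t^*}$. Every $P_j$ then gives positive mass to $(0,1)$, so one $\eta$ serves for all $j$. For a planar cell, $\operatorname{Var}T_n$ decays exponentially by Eq. (19). Put $m_n=\mathbb ET_n$. Taylor's theorem gives $m_{n+1}=F(m_n,\dots,m_n)+O(\operatorname{Var}T_n)$. Since $\lambda_1>1$, for some $\Lambda>1$ and all large $n$,

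$$|m_n-t^*|\le\Lambda^{-1}\big(|m_{n+1}-t^*|+C\operatorname{Var}T_n\big).$$

Iterating forward shows that $|m_n-t^*|$ also decays exponentially. Thus $\Sigma_\infty<\infty$, and Eqs. (16) and (20) give Eq. (5).

Next let $J_e=\beta\xi_e$. By Eq. (8), the sets of $\beta>0$ that flow to $\delta_0$ and to $\delta_1$ are open and nonempty. Some $\beta_c$ therefore lies in neither, and by (b) it flows to $\delta_{t^*}$.

If $\beta'>\beta$, convexity gives $v_e(\beta')\ge(\beta'/\beta)v_e(\beta)$. By Eq. (9), this inequality survives every RG step. So $\beta$ and $\beta'$ cannot both flow to $\delta_{t^*}$. Monotonicity in $\beta$ then identifies the two phases.

To obtain Eq. (6), note that

$$\frac{d\,\mathbb ET_n}{d\beta}=\sum_e\mathbb E\big[\xi_e(1-t_e^2)\,\partial_eF_n\big]\asymp\sum_e\mathbb ED_e\tag{21}$$

for $|\beta-\beta_c|\le\beta_c/2$. Here we used Eq. (7) and $\xi_e(1-t_e^2)\le1/\beta$. By Eq. (20), there is an $A$ such that this derivative is at most $A\lambda_1^n$ whenever $\Sigma_n(\beta)\le\Sigma_\infty(\beta_c)+1$.

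Choose $\eta$ so that, at $\beta_c$, $P_j([2\eta,1-2\eta])\ge2\eta$ for all $j$. Put $a=\min\{\beta_c/2,\ (\lambda_1-1)/A,\ \eta^2/A\}$. We show by induction that

$$\mathbb E|T_n(\beta)-T_n(\beta_c)|\le A|\beta-\beta_c|\lambda_1^n\qquad\text{for }|\beta-\beta_c|\le a\lambda_1^{-n}.\tag{22}$$

The bounds for $j<n$ give $\Sigma_n(\beta)\le\Sigma_n(\beta_c)+Aa/(\lambda_1-1)$ throughout this interval. The derivative is therefore at most $A\lambda_1^n$ there. Since $T_n$ is monotone in $\beta$, integration gives Eq. (22).

In the same interval, Markov's inequality and Eq. (22) give $P_j([\eta,1-\eta])\ge\eta$ for $j<n$. The second bound in Eq. (20) then applies to Eq. (21), and Eq. (6) follows.

*Property (d)* is proven starting from its last assertion. If $P\ne\delta_{t^*}$ flows to $\delta_{t^*}$, then $\operatorname{Var}t>0$ and $\Sigma_n=o(n)$. Equations (16) and (20) give $\operatorname{Var}T_n\ge\lambda_2^ne^{-o(n)}$, which is impossible when $\lambda_2>1$.

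The examples are built from networks with unequal couplings. Suppose a two-terminal network has $\widetilde J=1$, some *marked* bonds of coupling 1, and at least one unmarked bond. We discard the bonds that lie on no self-avoiding path between the terminals. Put $t_0=\tanh1$, and replace each unmarked bond of coupling $J_e$ by $\lceil J_et_0^{-\ell}\rceil$ parallel chains of $\ell$ bonds. This preserves planarity.

Give all bonds of the new cell the value $t=t_0e^{s/\ell}$. As $\ell\to\infty$, the coupling of each bundle of chains tends to $J_ee^s$, together with its derivative in $s$, locally uniformly. The renormalized coupling thus tends to a strictly increasing function of $s$ that equals 1 at $s=0$, while the bare coupling tends to 1. Hence the cell has a pure fixed point, with $s\to0$, and

$$\liminf_{\ell\to\infty}\lambda_2\ge\sum_{e\ \mathrm{marked}}\left(\frac{\partial\widetilde J}{\partial J_e}\right)^2,\tag{23}$$

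where the right-hand side refers to the original network. Also $\lambda_1$ grows linearly in $\ell$, while $N$ grows exponentially, so $\alpha\to-\infty$.

For the planar suprema, put one marked bond in series with a very strong bond. Add a weak bond in parallel with the pair so that $\widetilde J=1$. The right-hand side of Eq. (23) is then arbitrarily close to 1. Together with (a), this gives $\sup\lambda_2=1$ and $\sup\phi_2=0$.

For the nonplanar cells we nest critical Curie-Weiss systems, using the classical argument for their quartic limit law [15]. A *block* is a finite ferromagnet with some marked bonds and a nonzero variable $\Phi=\sum_vc_v\sigma_v$, where $c_v\ge0$. Define

$$\chi=\langle\Phi^2\rangle,\qquad U=3\chi^2-\langle\Phi^4\rangle,\qquad \mathcal M=\frac1U\sum_{e\ \mathrm{marked}}\left(\frac{\partial\chi}{\partial J_e}\right)^2.$$

By the Lee-Yang theorem, $\langle e^{h\Phi}\rangle=\prod_j(1+h^2/h_j^2)$ with real $h_j$ [16]. Hence $U>0$, and $\psi(h)=\chi h^2/2-\ln\langle e^{h\Phi}\rangle$ satisfies

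$$\psi(h)=Uh^4/24+O(h^6),\qquad \psi(h)\ge c\min(h^2,h^4)\quad\text{for some }c>0.$$

Two spins joined by a marked bond, with $\Phi$ their sum, form a block with $\mathcal M>0$.

Take $k$ copies of a block and let $Y$ be the sum of their variables. Multiply the Boltzmann weight by $e^{Y^2/(2k\chi)}$, which adds only unmarked ferromagnetic bonds. With $\rho=(kU/24)^{1/4}$, the new block has the variable $\Phi'=\rho Y/(k\chi)$.

Let $y$ be $\Phi'$ plus an independent centered Gaussian of variance $\rho^2/(k\chi)=O(k^{-1/2})$. Completing the square shows that $y$ has a density proportional to $e^{-k\psi(y/\rho)}$. This function tends to $e^{-y^4}$ and is dominated by $e^{-c'\min(y^2,y^4)}$.

Now vary one marked coupling in one copy, keeping all other couplings fixed. Up to a constant, the derivative of the logarithm of the density is $\partial\ln\langle e^{h\Phi}\rangle/\partial J_e$ at $h=y/\rho$. This equals $\frac12h^2\,\partial\chi/\partial J_e+O(h^4)$ and is bounded by $Ch^2$ for all $h$. For $\mathcal O(y)=y^2$ or $e^{zy}$, dominated convergence therefore gives

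$$\lim_{k\to\infty}\sum_{e\ \mathrm{marked}}\left(\frac{\partial\langle\mathcal O\rangle}{\partial J_e}\right)^2=6\mathcal M\,\operatorname{Cov}_*(\mathcal O,y^2)^2,\tag{24}$$

locally uniformly in $z$. The sum runs over all $k$ copies, and the star refers to the density proportional to $e^{-y^4}$.

That density has fourth moment $1/4$ and second moment $\mu_2=\Gamma(3/4)/\Gamma(1/4)=0.3379\ldots$. The added Gaussian only shifts the second cumulant by a constant. So the new block satisfies

$$\lim_{k\to\infty}\frac{\mathcal M'}{\mathcal M}=\frac{6\,(1/4-\mu_2^2)^2}{3\mu_2^2-1/4}=1.19\ldots>1.\tag{25}$$

Repeating the construction makes $\mathcal M$ arbitrarily large.

Finally, perform one more step and attach the terminals through the weight $e^{z\Phi'(\sigma_1+\sigma_2)/2}$, so that $e^{2\widetilde J}=\langle e^{z\Phi'}\rangle$. Choose $z>0$ to make $\widetilde J=1$. As $k\to\infty$, $z$ tends to a number $z_*>0$ that does not depend on the block. By Eq. (24), the right-hand side of Eq. (23) tends to

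$$\tfrac32e^{-4}\,\mathcal M\,\operatorname{Cov}_*(\cosh z_*y,\,y^2)^2.$$

The covariance is positive, so this is arbitrarily large. By (a), the resulting cells are nonplanar once $\lambda_2>1$. This completes the proof. ∎

With $b$ the rescaling factor and $L=b^n$, Eq. (6) says that the critical window has width $L^{-1/\nu}$, with the pure exponent $\nu=\ln b/\ln\lambda_1$. Equation (5) says that the relative fluctuations at criticality vanish at the rate predicted by the linearized RG. Both statements hold for every admissible distribution of $\xi$, including dilution and heavy tails.

Property (a) contradicts the examples with $\phi_2>0$ and independent bonds in [4], whose cells are series-parallel. The simplest has two branches, each a single bond in series with two parallel bonds, and $J^*\approx0.281$. The derivative for a single bond is $\frac12(\tanh3J^*+\tanh J^*)\approx0.481$. For each of the parallel bonds it is $\frac12(\tanh3J^*-\tanh J^*)\approx0.207$. These two expressions are interchanged in Eq. (15) of the arXiv version of [4], which gives $\lambda_2\approx1.01$ instead of $0.63$. The general conclusion of that paper, that Ising systems can have $\alpha<0<\phi_2$, is nevertheless true by (d).

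The exclusion of strengthened bonds, which are allowed in [3], is necessary. Take a chain of $k$ bonds, each multiplied by $q=1/J^*$, where $\tanh J^*=(\tanh1)^k$. Then $J^*$ is a fixed point, and every $w_e=\sinh(2J^*)/(J^*\sinh2)$ tends to $2/\sinh2$ as $k\to\infty$. Since $\lambda_i=kw_e^i$, we find $\phi_i\to1$. In that wider class the bound of [3] cannot be improved. For nonplanar cells without strengthened bonds, the supremum of $\phi_2$ is positive by (d), but we have not determined it.

We close with real lattices. The proof of Eq. (14) used no hierarchical structure. Equation (17) therefore holds for the correlation of two sites on a common face of any finite planar graph, at any temperature. The distribution of that correlation cannot approach a nondegenerate distribution on $\{0,1\}$, which rules out percolation-like behavior of this quantity at large scales. The gain of a factor $\kappa$ per scale does use the hierarchy. Our argument thus does not prove irrelevance on the square lattice, where disorder is marginal [17].
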